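\documentclass{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\B}[1]{\dot B^{-#1}_{\infty,\infty}}

\begin{document}

\title[Norm inflation via shear flows]{Norm inflation for the generalized
magneto-hydrodynamic system: a short proof and the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the norm inflation theorem of Cheskidov and Dai for the
magneto-hydrodynamic system with fractional dissipation of orders
$\al_1,\al_2\geq1$ and data in $\B{\theta_1}\times\B{\theta_2}$,
$\theta_1+\theta_2=2\al_2$. We show that the theorem, as stated, is false
when $\al_2<\theta_1<\al_1$, and we give a short proof of it in every other
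case. The proof uses shear flows, on which the system is linear, and needs
only one energy inequality and three Fourier coefficients. More generally,
for arbitrary $\theta_1,\theta_2>0$, the magnetic field can inflate in all
the spaces $\B{s}$, $s>0$, if and only if $\theta_1\geq\al_1$ or
$\theta_2\geq\al_2$.

\bigskip

CLASSIFICATION CODE: 76D03, 35Q35.
\end{abstract}

\maketitle

\section{Introduction}

We consider $2\pi$-periodic solutions of the generalized
magneto-hydrodynamic (MHD) system in three dimensions,
\begin{equation}\label{MHD}
\begin{split}
&u_t+(u\cdot\n)u-(b\cdot\n)b+\n p=-\nu(-\Delta)^{\al_1}u,\\
&b_t+(u\cdot\n)b-(b\cdot\n)u=-\mu(-\Delta)^{\al_2}b,\\
&\n\cdot u=\n\cdot b=0.
\end{split}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the pressure
$p$, while $\nu,\mu>0$ are fixed. Classical MHD corresponds to
$\al_1=\al_2=1$. If the two exponents have a common value $\al$, the
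equations on $\mathbb R^3$ are preserved by the scaling
$(u,b)\mapsto\lambda^{2\al-1}(u,b)(\lambda\,\cdot,\lambda^{2\al}t)$, for
which $\dot B^{1-2\al}_{\infty,\infty}$ is critical.

For the Navier--Stokes equations, small data in $BMO^{-1}$ yield global
solutions by the theorem of Koch and Tataru \cite{KT}. Bourgain and
Pavlovi\'c \cite{BP} discovered that, in contrast, small data in $\B{1}$ can
produce large solutions in an arbitrarily short time. Their construction was
adapted to classical MHD by Dai, Qing and Schonbek \cite{DQS}, and to the
Navier--Stokes equations with dissipation $(-\Delta)^\al$, $\al\geq1$, and
data in $\B{\al}$ by Cheskidov and Dai \cite{CDNS}. For system \eqref{MHD},
the main theorem of Cheskidov and Dai \cite[Theorem 1.1]{CD} asserts the norm
inflation \eqref{small}--\eqref{large} below under the hypothesis
\begin{equation}\label{CDhyp}
\al_1,\al_2\geq1,\qquad \theta_1,\theta_2>0,\qquad \theta_1+\theta_2=2\al_2.
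\end{equation}
(All references to \cite{CD} are to the arXiv text.)

Our aim is a simple proof of this assertion. It cannot be proved for all the
parameters \eqref{CDhyp}, because for some of them it is false. We prove it
whenever it is true, and in fact with no relation between $\theta_1$ and
$\theta_2$.

\begin{Theorem}\label{main}
Let $\al_1,\al_2,\theta_1,\theta_2>0$, and suppose that $\theta_1\geq\al_1$
or $\theta_2\geq\al_2$. Then for every $\delta>0$ there are a global smooth
$2\pi$-periodic solution of \eqref{MHD} and a time $0<T<\delta$ such that
\begin{equation}\label{small}
\|u(0)\|_{\B{\theta_1}}+\|b(0)\|_{\B{\theta_2}}\lesssim\delta
\end{equation}
and
\begin{equation}\label{large}
\|b(T)\|_{\B{s}}\geq\frac1\delta\qquad\text{for all } s>0.
\end{equation}
\end{Theorem}

The condition on the indices cannot be relaxed when $\al_1,\al_2\geq1$.

\begin{Theorem}\label{sharp}
Let $\al_1,\al_2\geq1$, $0<\theta_1<\al_1$ and $0<\theta_2<\al_2$. There is
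$\delta_0>0$ such that every smooth $2\pi$-periodic solution of \eqref{MHD}
on $[0,T]$, $T\leq1$, with
$\|u(0)\|_{\B{\theta_1}}+\|b(0)\|_{\B{\theta_2}}\leq\delta\leq\delta_0$
satisfies
\[
\|b(t)\|_{\B{\theta_2}}\lesssim\delta,\qquad 0\leq t\leq T.
\]
\end{Theorem}

For small $\delta$ this bound is incompatible with \eqref{large} at
$s=\theta_2$. Under \eqref{CDhyp}, the inequality $\theta_2\geq\al_2$ is the
same as $\theta_1\leq\al_2$. So the two theorems decide every case.

\begin{Corollary}\label{cor}
Assume \eqref{CDhyp}. The conclusion of \cite[Theorem 1.1]{CD} is false if
$\al_2<\theta_1<\al_1$, and true otherwise. In particular, it is true for all
admissible $\theta_1,\theta_2$ when $\al_1\leq\al_2$.
\end{Corollary}

A concrete counterexample is $(\al_1,\al_2,\theta_1,\theta_2)=(4,2,3,1)$,
which also meets the additional restrictions imposed in
\cite[Lemma 4.6]{CD}. The discrepancy comes from the definition of the first
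iterate $b_1$ in \cite[Subsection 3.1]{CD}, where the initial velocity is
propagated by $e^{-t(-\Delta)^{\al_2}}$ instead of
$e^{-t(-\Delta)^{\al_1}}$. With the latter semigroup, a velocity wave and a
magnetic wave of frequency $N$ contribute about
$N^{\theta_1+\theta_2}/(N^{2\al_1}+N^{2\al_2})$ to the low mode of $b$. If
$\al_1>\al_2$, the sum of these contributions over dyadic $N$ is bounded.

We therefore use different data. All the high frequencies are placed in just
one of the two fields. They generate a large velocity of frequency one, which
then stretches a small magnetic field of frequency one. The whole process
takes place in a class of shear flows on which \eqref{MHD} is a linear system
in one space variable. As a result, the proof of Theorem \ref{main} does
without the bilinear estimates, the analysis of the non-resonant terms of the
first iterate, the nonlinear bootstrap and the continuation argument of
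\cite{CD}. There are also no exponents to balance: we fix the amplitude and
the time, and let the number of waves grow.

Several ingredients are borrowed. Lacunary waves feeding a single low mode
are the idea of \cite{BP}, and we use the amplitudes of \cite{CDNS}. That
magnetic waves alone can inflate the velocity was noted in
\cite[Remark 1.3]{DQS}. Our ansatz is a magnetic version of the shear flow of
DiPerna and Majda \cite{DM}; see \cite{BT} for its use in ill-posedness and
\cite{BTW} for its viscous form. Stretching of a low-frequency magnetic
field, there by a high-frequency velocity, drives the norm inflation for
non-resistive MHD in \cite{CNY,W}. Theorem \ref{sharp} is an application of
Kato's time-weighted norms \cite{K}.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:waves} contains
the reduction to a linear system and the facts we need about plane waves. We
prove Theorem \ref{main} in Section \ref{sec:proof} and, independently,
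Theorem \ref{sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and
$O(\cdot)$, depend only on $\nu$, $\mu$ and the fixed exponents. They never
depend on $\delta$, on time, or on the parameters $\e$ and $r$ introduced
below. The space variables are $(x,y,z)$, and we abbreviate
\[
A_1=\nu(-\Delta)^{\al_1},\qquad A_2=\mu(-\Delta)^{\al_2}.
\]
For a $2\pi$-periodic function $v(x)$, the Fourier coefficients $\hat v(n)$
and the $L^2$ norm are taken with respect to $dx/2\pi$, so that
$|\hat v(n)|\leq\|v\|_2\leq\|v\|_\infty$.

\subsection{Besov spaces}
Fix any $\gamma>0$. For $s>0$ we use the same norm as \cite{CD},
\begin{equation}\label{besov}
\|v\|_{\B{s}}=\sup_{t>0}t^{\frac{s}{2\gamma}}\|e^{-t(-\Delta)^\gamma}v\|_\infty .
\end{equation}
A periodic function of finite norm has mean zero. Taking $t=1$, we see that
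each Fourier coefficient gives a lower bound independent of $s$:
\begin{equation}\label{lower}
\|v\|_{\B{s}}\geq e^{-|k|^{2\gamma}}|\hat v(k)|,\qquad k\in\mathbb Z^3.
\end{equation}
Upper bounds will come from the inequality
\begin{equation}\label{dyadic}
\sum_{N\in2^{\mathbb Z}}N^\theta e^{-tN^{2\al}}\lesssim t^{-\frac{\theta}{2\al}},
\qquad t,\theta,\al>0.
\end{equation}
To check it, bound the exponential by $1$ if $tN^{2\al}\leq1$ and by
$C(tN^{2\al})^{-\theta/\al}$ otherwise, and sum the two geometric series.

\section{Interactions of plane waves}\label{sec:waves}

\subsection{Reduction to a linear system}
Let $f(x,t)$ and $g(x,t)$ be smooth, real, periodic solutions of
$f_t+A_1f=0$ and $g_t+A_2g=0$. Set
\[
D=\begin{pmatrix}\nu(1-\partial_x^2)^{\al_1}&0\\
0&\mu(1-\partial_x^2)^{\al_2}\end{pmatrix},
\qquad
V=\begin{pmatrix}f&g\\ g&f\end{pmatrix},
\]
and consider the following equation for $Z(x,t)=(w,h)\in\mathbb C^2$:
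\begin{equation}\label{linear}
Z_t+DZ=iVZ,\qquad Z(0)=Z_0.
\end{equation}

\begin{Lemma}\label{le:shear}
For smooth periodic $Z_0$, problem \eqref{linear} has a global smooth
solution, and
\begin{equation}\label{ansatz}
u=\big(0,\,-f,\,\operatorname{Re}(we^{iy})\big),\qquad
b=\big(0,\,g,\,\operatorname{Re}(he^{iy})\big),\qquad p=0
\end{equation}
solves \eqref{MHD}. Moreover, $R=Z-e^{-tD}Z_0$ satisfies
\begin{equation}\label{energy}
\|R(t)\|_2\leq\int_0^t\|V(\tau)e^{-\tau D}Z_0\|_2\,d\tau .
\end{equation}
\end{Lemma}

\begin{proof}
On each Sobolev space $H^k$, the operator $e^{-tD}$ is a contraction and
multiplication by $V$ is bounded. Hence the Picard iteration for the linear
equation \eqref{linear} converges in every $H^k$ on every bounded time
interval, and the solution is smooth.

The fields \eqref{ansatz} are divergence free and independent of $z$, so
$u\cdot\n$ and $b\cdot\n$ act on them as $-f\partial_y$ and $g\partial_y$.
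The first components of \eqref{MHD} are trivial, the second ones are the
equations for $f$ and $g$, and the third ones are the real parts of the two
rows of \eqref{linear} multiplied by $e^{iy}$.

Finally, $R_t+DR=iVR+iVe^{-tD}Z_0$ and $R(0)=0$. We have $D\geq0$, and
$\operatorname{Re}\langle iVR,R\rangle=0$ because $V$ is real and symmetric.
Therefore $\frac12\frac{d}{dt}\|R\|_2^2\leq\|Ve^{-tD}Z_0\|_2\|R\|_2$, which
gives \eqref{energy}.
\end{proof}

\subsection{Diffusion and interaction of lacunary waves}\label{sec:lac}
Let $(\al,\kappa)$ be one of the pairs $(\al_1,\nu)$, $(\al_2,\mu)$. Given
$0<\e\leq1$ and an integer $r\geq1$, put
\[
\Lambda=\{2^{r+1},2^{r+2},\dots,2^{2r}\},\qquad
F(x)=\e\sum_{N\in\Lambda}N^\al\cos Nx.
\]
The semigroup $e^{-t\kappa(-\Delta)^\al}$ sends $F$ to $\phi$ and $F\cos y$
to $\psi\cos y$, where
\[
\phi=\e\sum_{N\in\Lambda}N^\al e^{-\kappa N^{2\al}t}\cos Nx,\qquad
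\psi=\e\sum_{N\in\Lambda}N^\al e^{-\kappa(N^2+1)^{\al}t}\cos Nx.
\]
Both $|\phi|$ and $|\psi|$ are bounded by
$m(t)=\e\sum_{N\in\Lambda}N^\al e^{-\kappa N^{2\al}t}$. From \eqref{dyadic}
and termwise integration,
\begin{equation}\label{m}
m(t)\lesssim\e t^{-1/2},\qquad
\int_0^\infty t^{-1/2}m(t)\,dt=\sqrt{\frac\pi\kappa}\,\e r,\qquad
\int_0^\infty m(t)\,dt\lesssim2^{-\al r}.
\end{equation}

All frequencies of the product $\phi\psi$ are multiples of $4$, and only
waves with the same $N$ contribute to its mean. Thus
\begin{equation}\label{product}
\widehat{\phi\psi}(2,t)=0,\qquad
\widehat{\phi\psi}(0,t)=q(t):=\frac{\e^2}{2}\sum_{N\in\Lambda}N^{2\al}e^{-\omega_Nt},
\end{equation}
where $\omega_N=\kappa N^{2\al}+\kappa(N^2+1)^\al\sim N^{2\al}$. If
$t\geq4^{-\al r}$, then $\omega_Nt\geq\kappa$ for all $N\in\Lambda$, and so
\begin{equation}\label{q}
\int_0^tq(\tau)\,d\tau
=\frac{\e^2}{2}\sum_{N\in\Lambda}\frac{N^{2\al}}{\omega_N}\big(1-e^{-\omega_Nt}\big)
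\gtrsim\e^2r,\qquad t\geq4^{-\al r}.
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\subsection{Initial data}
If $\theta_1\geq\al_1$, we take $(\al,\kappa)=(\al_1,\nu)$ and
\begin{equation}\label{data1}
u_0=(0,\,-F,\,F\cos y),\qquad b_0=(0,\,\e\cos x,\,0).
\end{equation}
Otherwise $\theta_2\geq\al_2$, and we take $(\al,\kappa)=(\al_2,\mu)$ and
\begin{equation}\label{data2}
u_0=0,\qquad b_0=(0,\,F+\e\cos x,\,F\cos y).
\end{equation}
For $\theta\geq\al$ and $N\in\Lambda$ we have $N^\al\leq N^\theta$. Hence, by
\eqref{besov} and \eqref{dyadic}, the functions $F$ and $F\cos y$ have norm
$O(\e)$ in $\B{\theta}$. The same is true of $\e\cos x$ for any $\theta>0$.
In both cases, then,
\begin{equation}\label{datasmall}
\|u_0\|_{\B{\theta_1}}+\|b_0\|_{\B{\theta_2}}\lesssim\e .
\end{equation}

These data have the form \eqref{ansatz}, so Lemma \ref{le:shear} provides a
global smooth solution. To treat the two cases together, let
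\[
e_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
S=\begin{cases}I&\text{for \eqref{data1}},\\ J&\text{for \eqref{data2}}.\end{cases}
\]
Then $S^2=I$, and
\begin{equation}\label{VZ}
V=\phi\,S+\e e^{-\mu t}\cos x\;J,\qquad
e^{-tD}Z_0=\psi\,Se_1,\qquad Z=\psi\,Se_1+R.
\end{equation}
By \eqref{m} and \eqref{energy}, for $0<t\leq1$,
\begin{equation}\label{R}
\|V(t)\|_\infty\lesssim\e t^{-1/2},\qquad
\|R(t)\|_2\lesssim\e\int_0^t\tau^{-1/2}m(\tau)\,d\tau\lesssim\e^2r.
\end{equation}
It remains to follow the three coefficients $\hat w(0,t)$, $\hat w(2,t)$ and
$\hat h(1,t)$. All of them vanish at $t=0$.

\subsection{Analysis of $w$}
First, the high frequencies build up a large velocity.

\begin{Lemma}\label{le:w}
Let $a(t)=\int_0^te^{-\nu(t-\tau)}q(\tau)\,d\tau$. Then
\[
\hat w(0,t)+\hat w(2,t)=i\,a(t)+O(\e^3r),\qquad 0\leq t\leq1.
\]
\end{Lemma}

\begin{proof}
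By \eqref{VZ},
\[
VZ=\phi\psi\,e_1+\e e^{-\mu t}\psi\cos x\;JSe_1+VR.
\]
The middle term contains only frequencies $|n|\geq3$, and
$\|VR\|_2\lesssim\e^3r\,t^{-1/2}$ by \eqref{R}. For $n=0,2$, the first row of
\eqref{linear} therefore reads
\[
\Big(\frac{d}{dt}+\nu(1+n^2)^{\al_1}\Big)\hat w(n,t)
=i\,\widehat{\phi\psi}(n,t)+O(\e^3r\,t^{-1/2}).
\]
Integrate this equation and use \eqref{product}.
\end{proof}

\subsection{Analysis of $h$}
Next, this velocity stretches the field $(0,\e\cos x,0)$.

\begin{Lemma}\label{le:h}
There are constants $c_0,C_0>0$ such that, for $2\cdot4^{-\al r}\leq T\leq1$,
\[
|\hat h(1,T)|\geq(c_0-C_0\e)\,\e^3Tr-C_0\,r2^{-\al r}.
\]
\end{Lemma}

\begin{proof}
This time we use \eqref{VZ} in the form
\[
VZ=\phi\psi\,e_1+\e e^{-\mu t}\cos x\;JZ+\phi\,SR.
\]
The first term does not enter the second row of \eqref{linear}, the middle
term contributes $\e e^{-\mu t}w\cos x$, and
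$\|\phi\,SR\|_2\lesssim r\,m(t)$ by \eqref{R}. Hence
\[
\Big(\frac{d}{dt}+2^{\al_2}\mu\Big)\hat h(1,t)
=\frac{i\e}{2}e^{-\mu t}\big(\hat w(0,t)+\hat w(2,t)\big)+O\big(r\,m(t)\big).
\]
Integrating, and applying Lemma \ref{le:w} and the last bound in \eqref{m},
we get
\[
\hat h(1,T)=-\frac\e2\int_0^Te^{-2^{\al_2}\mu(T-t)-\mu t}\,a(t)\,dt
+O\big(\e^4Tr+r2^{-\al r}\big).
\]
The exponential factor is bounded below, and $a\geq0$. On $[T/2,T]$ we have
$a(t)\geq e^{-\nu}\int_0^tq\gtrsim\e^2r$ by \eqref{q}. So the integral is at
least $c\,\e^2Tr$, and the lemma follows.
\end{proof}

\subsection{Finishing the proof}
Given $\delta>0$, fix
\[
\e=\min\Big\{\delta,\,1,\,\frac{c_0}{2C_0}\Big\},\qquad
T=\min\Big\{\frac\delta2,\,1\Big\}.
\]
Then \eqref{datasmall} gives \eqref{small} for every $r$. By \eqref{ansatz},
the Fourier coefficient of the third component of $b(T)$ at $k=(1,1,0)$ is
$\hat h(1,T)/2$. Thus \eqref{lower} and Lemma \ref{le:h} yield
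\[
\inf_{s>0}\|b(T)\|_{\B{s}}\geq\tfrac12e^{-2^\gamma}|\hat h(1,T)|
\longrightarrow\infty\qquad\text{as } r\to\infty .
\]
So \eqref{large} holds for large $r$, and Theorem \ref{main} is proved. \qed

\section{Sharpness of the range}\label{sec:sharp}

\subsection{Linear estimates}
We need two standard facts. The first is the semigroup characterization of
Besov spaces \cite[Proposition 2.1]{MYZ}: for all $s,\gamma>0$ and periodic
$v$ of mean zero, the norm \eqref{besov} is equivalent to the
Littlewood--Paley norm $\sup_j2^{-js}\|\Delta_jv\|_\infty$. In particular,
\begin{equation}\label{equiv}
\|v\|_{\B{\theta_j}}\sim
\sup_{t>0}t^{\frac{\theta_j}{2\al_j}}\|e^{-tA_j}v\|_\infty,\qquad j=1,2.
\end{equation}
The second is a kernel bound, whose proof we include. Here $\mathbb P$ is the
Leray projection.

\begin{Lemma}\label{le:kernel}
For a smooth periodic matrix field $M$, $t>0$ and $j=1,2$,
\[
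\|e^{-tA_j}\mathbb P\,\n\cdot M\|_\infty+\|e^{-tA_j}\n\cdot M\|_\infty
\lesssim t^{-\frac1{2\al_j}}\|M\|_\infty .
\]
\end{Lemma}

\begin{proof}
Write $A_j=\kappa(-\Delta)^\al$. The entries of the two symbols have the form
$\ell(\xi)e^{-t\kappa|\xi|^{2\al}}$, with $\ell$ homogeneous of degree one
and smooth away from the origin. Split such an entry by a smooth partition of
unity $\sum_{N\in2^{\mathbb Z}}\chi(\xi/N)$, where $\chi$ is supported in
$\frac12\leq|\xi|\leq2$. In the variable $\eta=\xi/N$, the $N$th piece is
$N\chi(\eta)\ell(\eta)e^{-t\kappa N^{2\al}|\eta|^{2\al}}$. Its derivatives of
order at most four are $O(Ne^{-ctN^{2\al}})$, so the $L^1(\mathbb R^3)$ norm
of its inverse Fourier transform obeys the same bound. This norm is
unaffected by a dilation of the symbol. Now sum over $N$ using
\eqref{dyadic}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
The data have mean zero. We may assume that the pressure is periodic. Indeed,
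a part of $p$ that is linear in space is removed by passing to a moving frame
initially at rest, which changes neither the data nor the norms of $b$. Then
$u$ and $b$ keep mean zero, and Duhamel's formula holds with nonlinear terms
$\mathbb P\,\n\cdot M_1$ for $u$ and $\n\cdot M_2$ for $b$, where
\[
|M_1|\lesssim|u|^2+|b|^2,\qquad |M_2|\lesssim|u|\,|b|.
\]

Put $\beta=\frac{\theta_2}{2\al_2}$ and
$\sigma=\max\{\frac{\theta_1}{2\al_1},\beta\}$. The hypothesis says that
$0<\beta\leq\sigma<\frac12$. The function
\[
X(t)=\sup_{0\leq\tau\leq t}
\big(\tau^\sigma\|u(\tau)\|_\infty+\tau^\beta\|b(\tau)\|_\infty\big)
\]
is continuous on $[0,T]$, and $X(0)=0$. Since $\al_j\geq1$, the factor
$t^{-1/(2\al_j)}$ in Lemma \ref{le:kernel} is $O(t^{-1/2})$ for $t\leq2$.
Together with \eqref{equiv}, this gives, for $0<t\leq T\leq1$,
\begin{equation}\label{ubound}
\|u(t)\|_\infty
\lesssim\delta t^{-\sigma}+X(t)^2\int_0^t(t-\tau)^{-\frac12}\tau^{-2\sigma}\,d\tau
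\lesssim\big(\delta+X(t)^2\big)t^{-\sigma},
\end{equation}
because the integral equals $Ct^{\frac12-2\sigma}$ and $\sigma<\frac12$. In
the same way, for $0\leq\rho\leq1$,
\begin{equation}\label{bbound}
\begin{split}
\|e^{-\rho A_2}b(t)\|_\infty
&\lesssim\delta(t+\rho)^{-\beta}
+X(t)^2\int_0^{t}(t+\rho-\tau)^{-\frac12}\tau^{-\sigma-\beta}\,d\tau\\
&\lesssim\big(\delta+X(t)^2\big)(t+\rho)^{-\beta},
\end{split}
\end{equation}
because the integral, extended to $[0,t+\rho]$, equals
$C(t+\rho)^{\frac12-\sigma-\beta}$.

Estimate \eqref{ubound} and estimate \eqref{bbound} with $\rho=0$ show that
$X\leq C_1(\delta+X^2)$ on $[0,T]$. If $0<4C_1^2\delta<1$, then $X$ cannot
take the value $2C_1\delta$, and by continuity $X<2C_1\delta$ on $[0,T]$. Now
\eqref{bbound} gives
\[
\rho^\beta\|e^{-\rho A_2}b(t)\|_\infty\lesssim\delta,\qquad 0<\rho\leq1.
\]
For $\rho>1$ we expand in a Fourier series and use that $b(t)$ has mean zero:
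\[
\|e^{-\rho A_2}b(t)\|_\infty
\leq\|e^{-\frac12A_2}b(t)\|_\infty
\sum_{k\neq0}e^{-\mu(\rho-\frac12)|k|^{2\al_2}}
\lesssim\delta e^{-\mu\rho}.
\]
By \eqref{equiv}, the last two bounds imply
$\|b(t)\|_{\B{\theta_2}}\lesssim\delta$. \qed

\begin{thebibliography}{99}

\bibitem{BT} C. Bardos and E. S. Titi,
\emph{Loss of smoothness and energy conserving rough weak solutions for the
$3d$ Euler equations},
Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 185--197.

\bibitem{BTW} C. Bardos, E. S. Titi and E. Wiedemann,
\emph{The vanishing viscosity as a selection principle for the Euler
equations: the case of 3D shear flow},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 757--760.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c,
\emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D},
J. Funct. Anal. \textbf{255} (2008), 2233--2247.

\bibitem{CNY} Q. Chen, Y. Nie and W. Ye,
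\emph{Sharp ill-posedness for the non-resistive MHD equations in Sobolev
spaces}, arXiv:2404.14825.

\bibitem{CDNS} A. Cheskidov and M. Dai,
\emph{Norm inflation for generalized Navier--Stokes equations},
Indiana Univ. Math. J. \textbf{63} (2014), 869--884.

\bibitem{CD} A. Cheskidov and M. Dai,
\emph{Norm inflation for generalized magneto-hydrodynamic system},
Nonlinearity \textbf{28} (2015), 129--142; arXiv:1402.1897.

\bibitem{DQS} M. Dai, J. Qing and M. E. Schonbek,
\emph{Norm inflation for incompressible magneto-hydrodynamic system in
$\dot B^{-1,\infty}_\infty$},
Adv. Differential Equations \textbf{16} (2011), 725--746; arXiv:1110.2723.

\bibitem{DM} R. J. DiPerna and A. J. Majda,
\emph{Oscillations and concentrations in weak solutions of the incompressible
fluid equations},
Comm. Math. Phys. \textbf{108} (1987), 667--689.

\bibitem{K} T. Kato,
\emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\mathbb R^m$,
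with applications to weak solutions},
Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KT} H. Koch and D. Tataru,
\emph{Well-posedness for the Navier--Stokes equations},
Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{MYZ} C. Miao, B. Yuan and B. Zhang,
\emph{Well-posedness of the Cauchy problem for the fractional power
dissipative equations},
Nonlinear Anal. \textbf{68} (2008), 461--484; arXiv:math/0607456.

\bibitem{W} Y. Wang,
\emph{Magnetic norm inflation below the velocity regularity threshold for
viscous non-resistive MHD}, arXiv:2611.01124.

\end{thebibliography}

\end{document}
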